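# Invariance of parabolic Kazhdan–Lusztig polynomials under isomorphisms of lower Bruhat graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for arbitrary Coxeter groups and arbitrary parabolic subgroups, the parabolic $R$-polynomials and Kazhdan–Lusztig polynomials on a lower interval of $W^J$ depend only on the unlabelled Bruhat graph of that interval. In particular, the unlabelled moment graph of a Schubert variety in a partial flag variety determines its local and global intersection cohomology Betti numbers. The graph cannot be replaced by the poset. The proof compares two special partial matchings and uses the monotonicity of the inverse Kazhdan–Lusztig polynomials.

## 1. Introduction

Let $(W,S)$ be a Coxeter system, $J\subseteq S$, and $W^J$ the set of minimal representatives of $W/W_J$. Deodhar [11] attached to $W^J$ two families of parabolic Kazhdan–Lusztig polynomials, of types $-1$ and $q$. Those of type $-1$, written $P^J_{x,y}$, describe the intersection cohomology of Schubert varieties in $G/P$ [11, 16]. The parabolic form of the combinatorial invariance problem of Lusztig and Dyer asks which unlabelled data inside $W^J$ determine these polynomials.

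For $J=\emptyset$ the poset is enough. For lower intervals this is due to Brenti, Caselli and Marietti [7] and to Delanoy [10], after work of du Cloux [12] and Brenti [5]. It has recently been proved for all intervals [20].

For $J\ne\emptyset$ the poset $[u,v]^J=[u,v]\cap W^J$ is enough in some special quotients, but not in general (see [6]). Marietti [18] proved invariance for lower intervals given much more data: the whole interval $[e,v]$ of $W$, with the elements of $W^J$ marked.

We use only the directed Bruhat graph on $[e,v]^J$, which is the moment graph of the Schubert variety with its labels erased. We prove that every isomorphism of directed graphs $\psi:[e,v]^J\to[e,v']^{J'}$, in any two Coxeter systems, satisfies

$$\forall x,y\in[e,v]^J,\qquad P^J_{x,y}=P^{J'}_{\psi(x),\psi(y)}, \tag{1.1}$$

and likewise in type $q$ (Corollary 7.2). This contains Marietti's theorem. It fails for poset isomorphisms, even between lower intervals (§6).

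The result does not follow from [20], because the graph determines neither $[e,v]$ nor the cosets of dihedral reflection subgroups. For example, the quotients $A_{m-1}/A_{m-2}$ and $I_2(m)/A_1$ both give the complete graph on $m$ vertices. Their top elements span a Boolean interval in the first group and a dihedral interval in the second.

As usual, (1.1) follows from

$$\forall x,y\in[e,v]^J,\qquad R^J_{x,y}=R^{J'}_{\psi(x),\psi(y)}. \tag{1.2}$$

Following [5, 7, 10, 12], we transport multiplication by a generator through $\psi$ and compare the resulting recursions. Those papers require a detailed analysis of the special matchings that can occur. We avoid it by splitting Deodhar's recursion into a *sum formula* and an *alternating formula*.

We show that the sum formula holds for every matching that preserves the graph. For this we differentiate the defining identity of the inverse Kazhdan–Lusztig polynomials at $q=1$, as in the proof of the Carrell–Peterson criterion [8], and use their monotonicity, proved by Baine [2]. It follows that the difference of the two sides of (1.2) alternates in sign along the orbits of two matchings, one from each group. The alternating formula is then needed only for each matching in its own group, and it forces the difference to vanish.

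When $W_J$ is finite, only the second interval needs to be a lower interval (Proposition 7.4). We do not settle the case where neither interval is a lower interval.

Plan of the paper:

- §2. General results
- §3. Descent formulas for the $R$-polynomials
- §4. A regularity criterion
- §5. The sum formula
- §6. Study of an example
- §7. General case

## 2. General results

We refer to [3] for the Bruhat order. Everything below takes place under a fixed element, so we may assume $S$ finite. We write $x\lhd y$ for a covering relation and $\ell(x,y)=\ell(y)-\ell(x)$. For $w\in W$ and $x\in W^J$, let $w\cdot x$ be the minimal representative of $wxW_J$.

We use three standard facts [3, §2.5]:

- The projection $W\to W^J$ preserves the order.
- The poset $W^J$ is graded by $\ell$.
- For $s\in S$, the element $s\cdot x$ is either $x$ or $sx$.

The **Bruhat graph** of $W^J$ has an edge $x\to y$ whenever $y=t\cdot x$ for a reflection $t$ and $\ell(x)<\ell(y)$. An interval $[u,v]^J$ carries the induced directed graph.

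Let $\lambda$ be the linear form on the geometric representation that takes the value $0$ on $\alpha_s$ for $s\in J$ and the value $1$ on the other simple roots. Its stabilizer is $W_J$.

**Lemma 2.1.** *Let $t$ be a reflection with positive root $\alpha$, and let $x\in W^J$. Then $t\cdot x>x$, $t\cdot x=x$ or $t\cdot x<x$ according as $\langle x\lambda,\alpha\rangle$ is positive, zero or negative.*

**Proof.** The reflection $t$ fixes $x\lambda$ exactly when the pairing is zero. If the pairing is positive, then $x^{-1}\alpha$ is a positive root, so $tx>x$. Projecting gives $t\cdot x\ge x$, and equality is excluded. If the pairing is negative, apply the positive case to $t\cdot x$. Q.E.D.

Thus edges go upward in the Bruhat order. Every covering relation is an edge. So the directed graph of an interval determines its order and its rank function.

**Definition 2.2.** Let $I$ be an interval of $W^J$, or $W^J$ itself. A **graph matching** of $I$ is an involution $M:I\to I$ such that:

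(i) for every $x$, either $Mx=x$, or $x\lhd Mx$, or $Mx\lhd x$;

(ii) if $x\to y$ and $y\ne Mx$, then $Mx\to My$.

Requiring (ii) only for coverings gives essentially the special partial matchings of Abdallah and Hultman [1]. Conditions of the form (ii) appear in the quasiparabolic sets of Rains and Vazirani [22] and in the work of Gaetz and Gao [15]. Isomorphisms of directed graphs carry graph matchings to graph matchings.

Write $x^-$ for the smaller of $x$ and $Mx$, and $x^+$ for the larger.

**Lemma 2.3.** *The maps $x\mapsto x^-$ and $x\mapsto x^+$ preserve the order. Consequently, if $a\le b$, $a=a^-$ and $b=b^+$, then $M$ restricts to a graph matching of $[a,b]^J$.*

**Proof.** It suffices to consider an edge $x\to y$. If $y=Mx$, then $x^\pm=y^\pm$. Otherwise $x<y$ and $Mx<My$. Hence $x^-$ lies below both $y$ and $My$, and $y^+$ lies above both $x$ and $Mx$.

For the second assertion, $a\le z\le b$ gives $a\le z^-\le z^+\le b$. Q.E.D.

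**Proposition 2.4.** *For $s\in S$, the map $x\mapsto s\cdot x$ is a graph matching of $W^J$. If $s\cdot v<v$, it restricts to a graph matching of $[e,v]^J$.*

**Proof.** Condition (i) was recalled above. Let $x\to y=t\cdot x$ with $y\neq s\cdot x$, and let $\alpha$ be the positive root of $t$. Since $t\ne s$, the positive root of $sts$ is $s\alpha$. Moreover
$$\langle sx\lambda,s\alpha\rangle=\langle x\lambda,\alpha\rangle>0.$$
By Lemma 2.1 we get $s\cdot x\to (sts)\cdot(s\cdot x)=s\cdot y$. The last assertion follows from Lemma 2.3. Q.E.D.

We call these the **multiplication matchings**. Every $v\ne e$ in $W^J$ has a generator $s$ with $s\cdot v<v$.

The next lemma is the part we need of the known description of the orbits of two special matchings [7, 19].

**Lemma 2.5.** *Let $M,N$ be graph matchings of $[u,v]^J$ with $Mv\lhd v$ and $Nv\lhd v$. Put $y_0=z_0=v$. Define $y_1,y_2,\dots$ by applying $M,N,M,\dots$ in turn, and $z_1,z_2,\dots$ by applying $N,M,N,\dots$ in turn. Then there is $d\ge1$ such that*
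$$y_0\rhd y_1\rhd\cdots\rhd y_d,\qquad z_0\rhd z_1\rhd\cdots\rhd z_d,\qquad y_d=z_d .$$

**Proof.** Suppose that $y_i$ and $z_i$ are each covered by both $y_{i-1}$ and $z_{i-1}$. This is true for $i=1$. If $y_i=z_i$, we stop.

Otherwise, let $L\in\{M,N\}$ be the matching used to pass from $z_{i-1}$ to $z_i$. Then $y_{i+1}=Ly_i$. The edge $y_i\to z_{i-1}$ is not a pair of $L$, so (ii) gives $y_{i+1}\to z_i$. In particular $\ell(y_{i+1})<\ell(z_i)=\ell(y_i)$.

By (i), $y_{i+1}\lhd y_i$, and then also $y_{i+1}\lhd z_i$. The same argument applies to $z_{i+1}$, so the supposition holds for $i+1$. Since lengths decrease, the process stops. Q.E.D.

## 3. Descent formulas for the $R$-polynomials

We write $R_{x,y}$ for Deodhar's parabolic $R$-polynomials $R^J_{x,y}$ of type $-1$. They satisfy $R_{x,x}=1$, and $R_{x,y}=0$ unless $x\le y$. They are determined by the following formulas [11], in which $M$ is a multiplication matching and $y\lhd My$:

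$$R_{Mx,My}=R_{x,y}\qquad\text{if }x\lhd Mx, \tag{3.1}$$

$$R_{x,My}=(q-1)R_{x,y}+qR_{Mx,y}\qquad\text{if }x\lhd Mx, \tag{3.2}$$

$$R_{x,My}=qR_{x,y}\qquad\text{if }Mx=x. \tag{3.3}$$

The $R$-polynomials of type $q$ are $(-q)^{\ell(x,y)}R_{x,y}(q^{-1})$, as one checks on the recursion.

The polynomials $P^J_{x,y}$ are determined by $P^J_{x,x}=1$, the bound $\deg P^J_{x,y}<\ell(x,y)/2$ for $x<y$, and

$$q^{\ell(x,y)}P^J_{x,y}(q^{-1})=\sum_{z\in[x,y]^J}R_{x,z}P^J_{z,y}. \tag{3.4}$$

The same conditions define the polynomials of type $q$ from their $R$-polynomials.

**Remark 3.1.** For any graph matching $M$, the formulas (3.1)–(3.3) are equivalent to the following two statements together, both for $y\lhd My$.

The **sum formula** says that, for every orbit $\omega$ of $M$,
$$\sum_{x\in\omega}R_{x,My}=q\sum_{x\in\omega}R_{x,y}. \tag{S}$$

The **alternating formula** says that, for $x\lhd Mx$,
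$$R_{x,My}-qR_{Mx,My}=-\bigl(R_{x,y}-qR_{Mx,y}\bigr). \tag{A}$$

Indeed, (S) for a one-element orbit is (3.3). For a two-element orbit, subtracting (A) from (S) gives $(1+q)R_{Mx,My}=(1+q)R_{x,y}$, which is (3.1). Then (S) gives (3.2). The converse is a direct substitution.

**Lemma 3.2.** *We have $R_{x,y}(1)=\delta_{x,y}$. The derivative $\frac{dR_{x,y}}{dq}(1)$ equals $1$ if $x\to y$, and $0$ otherwise.*

**Proof.** The first assertion follows from (3.1)–(3.3) by induction.

Let $r(x,y)$ denote the derivative at $1$. The second assertion is clear for $y=e$ and for $x=y$. Assume it for $y$, let $M$ be a multiplication matching with $y\lhd My$, and let $x\ne My$. Differentiating the three formulas gives in every case
$$r(x,My)=r(Mx,y)+\delta_{x,y}.$$

If $x=y$, the right side is $1$, and indeed $y\to My$. Otherwise, condition (ii) shows that $x\to My$ if and only if $Mx\to y$. Q.E.D.

## 4. A regularity criterion

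Let $Q_{x,y}$, for $x,y\in W$, be the *ordinary* inverse Kazhdan–Lusztig polynomials [17, §2]. Let $R^{\emptyset}$ denote the ordinary $R$-polynomials. We use the following known facts, valid for every Coxeter system.

**(Q1)** We have $Q_{x,x}=1$, and $Q_{x,y}=0$ unless $x\le y$. For $x<y$ we have $\deg Q_{x,y}<\ell(x,y)/2$. Moreover
$$q^{\ell(x,y)}Q_{x,y}(q^{-1})=\sum_{z\in W}Q_{x,z}R^{\emptyset}_{z,y}.$$

**(Q2)** If $s\in S$ and $xs>x$, then $Q_{x,z}=Q_{x,zs}$ for all $z$.

**(Q3)** If $x\le y\le y'$, then $Q_{x,y'}-Q_{x,y}$ has nonnegative coefficients.

The first two are classical. The third is Baine's theorem [2], which rests on Soergel's conjecture [14]. For finite $W$ it is the usual monotonicity of Kazhdan–Lusztig polynomials, since $Q_{x,y}=P_{w_0y,w_0x}$.

We also use Deodhar's formula [11, Proposition 2.12]:
$$R_{z,y}=\sum_{w\in W_J}R^{\emptyset}_{zw,y}\qquad(z,y\in W^J).$$

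If $x\in W^J$, then (Q2) shows that $z\mapsto Q_{x,z}$ is constant on the cosets of $W_J$. Grouping the terms of (Q1) by cosets therefore gives

$$q^{\ell(x,y)}Q_{x,y}(q^{-1})=\sum_{z\in[x,y]^J}Q_{x,z}R_{z,y}\qquad(x,y\in W^J). \tag{4.1}$$

**Proposition 4.1.** *Let $M$ be a graph matching of an interval $I=[u,v]^J$. Then $Q_{u,y}=Q_{u,My}$ for all $y\in I$.*

**Proof.** Write $Q_y=Q_{u,y}$, and let a dot denote differentiation in $q$. Differentiating (4.1) at $q=1$ and using Lemma 3.2, we obtain

$$\ell(u,y)\,Q_y(1)-2\dot Q_y(1)=\sum_{z\in I,\ z\to y}Q_z(1). \tag{4.2}$$

Suppose the proposition is false. Choose $y\lhd y'=My$ with $Q_y\neq Q_{y'}$ and $\ell(y')$ minimal. Put $n=\ell(u,y')\ge 1$.

By condition (ii), $M$ induces a bijection
$$\{z\in I: z\to y\}\longrightarrow\{z'\in I: z'\to y',\ z'\ne y\}.$$
For $z$ in the first set, both $z$ and $Mz$ are shorter than $y'$. By minimality, $Q_z=Q_{Mz}$. So the right side of (4.2) for $y'$ exceeds the right side for $y$ by exactly $Q_y(1)$. That is,
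$$nQ_{y'}(1)-2\dot Q_{y'}(1)=Q_y(1)+(n-1)Q_y(1)-2\dot Q_y(1).$$

Write $Q_{y'}-Q_y=\sum_i c_iq^i$. The last equation becomes
$$\sum_i(n-2i)\,c_i=0 .$$
By (Q3), every $c_i$ is nonnegative. By (Q1), $c_i=0$ when $2i\ge n$. Hence all the $c_i$ vanish, which contradicts the choice of $y$. Q.E.D.

## 5. The sum formula

**Proposition 5.1.** *Formula* (S) *holds for every graph matching $M$ of every interval $I=[u,v]^J$.*

**Proof.** Let $\mathcal V$ be the vector space of functions $g:I\to\mathbb Q(q)$ with $g\circ M=g$.

Let $a\in I$ with $a=a^-$. By Lemma 2.3, the interval $[a,v]^J$ is stable under $M$, and so is its complement in $I$. The function $g_a(z)=Q_{a,z}$ vanishes on the complement. On $[a,v]^J$ it is invariant by Proposition 4.1. Thus $g_a\in\mathcal V$.

There is one such $a$ in each orbit of $M$, and the matrix $(Q_{a,a'})$ indexed by these elements is unitriangular. Hence the $g_a$ form a basis of $\mathcal V$.

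Consider the linear operator
$$(\Phi g)(y)=q^{-\ell(y)}\sum_{z\in I}g(z)R_{z,y}.$$
By (4.1),
$$(\Phi g_a)(y)=q^{-\ell(a)}Q_{a,y}(q^{-1}),$$
which is invariant under $M$ as a function of $y$. So $\Phi$ preserves $\mathcal V$.

Take for $g$ the indicator function of an orbit $\omega$. For $y\lhd My$, the equality $(\Phi g)(My)=(\Phi g)(y)$ is exactly (S). Q.E.D.

## 6. Study of an example

Before the general case, we show that the edges of the graph that are not coverings cannot be discarded. Consider the following two lower intervals.

- $W$ is of type $A_4$, with Coxeter graph $a-b-c-d$. We take $J=\{a,b,d\}$ and $v=abdc$, and we put $p=abc$.
- $W$ is of type $B_3$, with $m_{bc}=4$, $m_{cd}=3$, $m_{bd}=2$. We take $J=\{b,d\}$ and $v=cbdc$, and we put $p=cbc$.

In both cases put $y=bdc$. By the subword property, $[e,v]^J=\{e,c,bc,dc,p,y,v\}$, with coverings
$$e\lhd c,\qquad c\lhd bc,\ dc,\qquad bc\lhd p,\ y,\qquad dc\lhd y,\qquad p,\ y\lhd v .$$
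So the two posets are isomorphic.

In both cases, (3.1)–(3.3) give
$$R_{c,p}=q(q-1),\qquad R_{c,y}=(q-1)^2,\qquad R_{e,y}=q^2(q-1).$$

In type $A_4$ we have $v=a\cdot y$, and $a$ fixes $c$. Hence $R_{c,v}=q(q-1)^2$. In type $B_3$ we have $v=c\cdot y$, so $R_{c,v}=R_{e,y}=q^2(q-1)$.

We have $P^J_{z,v}=1$ when $\ell(z,v)\le2$. Therefore (3.4) reads
$$q^3P^J_{c,v}(q^{-1})-P^J_{c,v}(q)=(q-1)(2q+1)+R_{c,v}.$$
The right side is $q^3-1$ in the first case and $q^3+q^2-q-1$ in the second. Thus
$$P^J_{c,v}=1\ \text{ in type }A_4,\qquad P^J_{c,v}=1+q\ \text{ in type }B_3 .$$

The coefficient of $q^2$ in $\sum_x q^{\ell(x)}P^J_{x,v}$ is then $2$ in the first case and $3$ in the second. So the two Schubert varieties have different global intersection cohomology.

The graphs do distinguish the two cases: by Lemma 3.2, $c\to v$ is an edge only in type $B_3$.

## 7. General case

**Theorem 7.1.** *Let $(W,S)$ and $(W',S')$ be arbitrary Coxeter systems, and let $J\subseteq S$, $J'\subseteq S'$. Every isomorphism of directed graphs $\psi:[e,v]^J\to[e,v']^{J'}$ satisfies* (1.2).

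**Proof.** The map $\psi$ preserves order and length. We use it to identify the two intervals with a single graph $I$. This graph carries two families of polynomials, $R_{x,y}$ and $R'_{x,y}$.

We argue by induction on $\ell(v)$, the case $v=e$ being trivial. Applying the induction hypothesis to the subintervals $[e,y]^J$ gives

$$R_{x,y}=R'_{x,y}\qquad\text{for all }x\in I\text{ and all }y\in I\setminus\{v\}. \tag{7.1}$$

It remains to show that $D(x)=R_{x,v}-R'_{x,v}$ vanishes for all $x\in I$.

Choose a multiplication matching $M$ of the first interval with $Mv\lhd v$. Choose a multiplication matching $N$ of the second with $Nv\lhd v$. Both are graph matchings of $I$. Fix an orbit $O\subseteq I$ of the group generated by $M$ and $N$. We show that $D=0$ on $O$.

*First step: $D$ alternates on $O$.* Let $L\in\{M,N\}$. By Proposition 5.1, formula (S) holds for $L$ with both $R$ and $R'$. Write it for $y=Lv$ in each family and subtract. By (7.1), the right sides cancel. Hence
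$$D(x)=0\ \text{ if }Lx=x,\qquad D(Lx)=-D(x)\ \text{ if }Lx\ne x .$$

If some element of $O$ is fixed by $M$ or $N$, these relations give $D=0$ on $O$. We may therefore assume that neither matching has a fixed point in $O$. Each matching then changes the length by $\pm1$ on $O$, so there is a polynomial $\kappa$ such that

$$D(x)=(-1)^{\ell(x)}\kappa\qquad(x\in O). \tag{7.2}$$

*Second step: $\kappa=0$.* For $y\in I$ put
$$G(y)=\sum_{x\in O}(-q)^{\ell(x)}R_{x,y},\qquad G'(y)=\sum_{x\in O}(-q)^{\ell(x)}R'_{x,y}.$$

The set $O$ is a disjoint union of pairs $x\lhd Mx$. Formula (A) holds for $R$ and $M$, because $M$ is a multiplication matching of the first interval. Multiplying (A) by $(-q)^{\ell(x)}$ and summing over these pairs gives
$$G(My)=-G(y)\qquad\text{whenever }My\ne y .$$
In the same way,
$$G'(Ny)=-G'(y)\qquad\text{whenever }Ny\ne y .$$

By (7.1), $G$ and $G'$ agree on $I\setminus\{v\}$. Their common restriction therefore changes sign across every pair of $M$, and every pair of $N$, that does not contain $v$.

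Now take the two chains of Lemma 2.5. Their first steps are $y_1=Mv$ and $z_1=Nv$, and all later steps avoid $v$. Consequently
$$G(v)=-G(y_1)=(-1)^dG(y_d),\qquad G'(v)=-G'(z_1)=(-1)^dG(z_d).$$

Since $y_d=z_d$, we obtain $G(v)=G'(v)$. By (7.2), this says that
$$0=G(v)-G'(v)=\kappa\sum_{x\in O}q^{\ell(x)}.$$
Hence $\kappa=0$, and $D$ vanishes on $O$. Q.E.D.

The polynomials $R_{x,y}$ determine the $R$-polynomials of type $q$. By (3.4), they then determine both families of Kazhdan–Lusztig polynomials. We obtain:

**Corollary 7.2.** *Every isomorphism of directed graphs between lower intervals of parabolic quotients preserves all parabolic $R$-polynomials and Kazhdan–Lusztig polynomials, of both types.*

In particular, by [16], Schubert varieties in partial flag varieties of symmetrizable Kac–Moody groups with isomorphic unlabelled directed moment graphs have the same local intersection cohomology Poincaré polynomials at corresponding points. They also have the same global polynomial $\sum_xq^{\ell(x)}P^J_{x,v}$.

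**Remark 7.3.** Marietti's theorem [18] follows from Corollary 7.2. The poset $[e,v]$ determines its own Bruhat graph, by [13, Proposition 3.3] (see [20, §3] for arbitrary Coxeter systems).

By Lemma 2.1, the edges of $W^J$ ending at $y$ start at the projections of the elements $z\in W$ with $z\to y$ in the graph of $W$. The projection of $z$ is the largest element of $W^J$ below $z$. So the poset $[e,v]$, with $W^J$ marked, determines the graph of $[e,v]^J$.

We end with a complement that the theorem does not need. When $W_J$ is finite, it gives a procedure for computing the polynomials from the graph.

**Proposition 7.4.** *Suppose that $W_J$ is finite. Then* (3.1)–(3.3) *hold for every graph matching of every interval $[u,v]^J$. Consequently, every isomorphism of directed graphs from $[u,v]^J$ onto a lower interval $[e,v']^{J'}$, with $W'$ and $J'$ arbitrary, preserves all parabolic $R$-polynomials and Kazhdan–Lusztig polynomials.*

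**Proof.** Let $w_J$ be the longest element of $W_J$. Then $P^J_{x,y}=P_{xw_J,\,yw_J}$ by [11, Proposition 3.4]. The monotonicity of the ordinary polynomials [4, 21] shows that $P^J_{x,b}-P^J_{x',b}$ has nonnegative coefficients for $x\le x'\le b$.

Let $M$ be a graph matching of $I=[u,v]^J$, and let $b=b^+$. Differentiating (3.4) at $q=1$ gives
$$\ell(x,b)\,P^J_{x,b}(1)-2\dot P^J_{x,b}(1)=\sum_{x\to z\le b}P^J_{z,b}(1).$$
This is (4.2) with the arrows reversed. Apply the proof of Proposition 4.1 on $[u,b]^J$, choosing a counterexample $x\lhd Mx$ with $\ell(x)$ maximal. It shows that $x\mapsto P^J_{x,b}$ is invariant under $M$.

As in §5, these functions form a basis of $\mathcal V$. By (3.4), the operator
$$g\longmapsto\Bigl(x\mapsto q^{\ell(x)}\sum_{z\in I}R_{x,z}\,g(z)\Bigr)$$
sends the function $P^J_{\cdot,b}$ to $q^{\ell(b)}P^J_{\cdot,b}(q^{-1})$. So it preserves $\mathcal V$.

Applying it to the indicator function of a pair $y\lhd My$ gives, for $x\lhd Mx$,
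$$R_{x,y}+R_{x,My}=q\,(R_{Mx,y}+R_{Mx,My}).$$
This is (A). Together with Proposition 5.1 and Remark 3.1, it proves (3.1)–(3.3).

For the last assertion, let $\psi$ be the isomorphism and let $y\neq u$. Choose a multiplication matching of $[e,\psi(y)]^{J'}$ that lowers $\psi(y)$, and transport it to $[u,y]^J$. The two families of $R$-polynomials satisfy the same recursion for this matching. Induction on $\ell(u,y)$ finishes the proof. Q.E.D.
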